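\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}

\begin{document}

\begin{center}
{\Large\bf Event horizon of the Seiberg-Witten map\\[1mm]
for non-constant curvature}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We locate the event horizon of the Seiberg-Witten map exactly for an
arbitrary smooth periodic $U(1)$ curvature $F_0(x)$, in any dimension,
when $\theta$ has rank two. The full Moyal product is kept, and the field
is not assumed to be weak or slowly varying. Up to gauge transformations,
the deformation along the ray from $0$ to $\theta$ is regular if and only
if the average of $\frac12\theta^{ij}(F_0)_{ij}$ over every straight line
parallel to the plane of $\theta$ is less than one. At the horizon the
non-commutative curvature diverges. The horizon can lie arbitrarily far
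beyond the first zero of $\det(1+F_0(x)\theta)$. For $U(N)$ we obtain an
outer bound on the horizon.
\end{abstract}

\section{Introduction}

A constant $B$-field turns the world volume of a flat $D$-brane into the
non-commutative space ${\bf R}^d_\theta$ \cite{VS,SW}. Its coordinates
satisfy $[x^i,x^j]=i\theta^{ij}$, and functions on it are multiplied by the
Moyal rule,
\begin{equation}\label{Mo}
 e^{ik\cdot x}*e^{ip\cdot x}=e^{-\frac i2\theta^{ij}k_ip_j}\,
 e^{i(k+p)\cdot x}\,.
\end{equation}
We will omit the star. For a Hermitian gauge field $A_i$ we put
$D_i=\pd_i-i[A_i,\,\cdot\,]$ and $F_{ij}=\pd_iA_j-\pd_jA_i-i[A_i,A_j]$.

The Seiberg-Witten (SW) map \cite{SW} deforms an ordinary gauge field $a_i$,
with curvature $F_0$, into a non-commutative one. Along a ray
$\theta=t\eps$ it is governed by the equation
\begin{equation}\label{SW}
 \pd_tA_i=-\tfrac14\,\eps^{kl}\{A_k,\pd_lA_i+F_{li}\}+D_i\lambda\,,
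 \qquad A_i|_{t=0}=a_i\,.
\end{equation}
The original equation has $\lambda=0$. A Hermitian $\lambda(t,x)$ represents
the freedom to accompany the deformation by a gauge transformation
\cite{AK,Po}. We keep this freedom because the choice $\lambda=0$ produces
gauge-dependent singularities even for flat fields \cite{By}.

For a constant $U(1)$ curvature one has $F=(1+F_0\theta)^{-1}F_0$ \cite{SW}.
Bytsko \cite{By} showed that the hypersurface $\det(1+F_0\theta)=0$ is an
event horizon which the deformation cannot cross. He found its distance from
the origin in terms of the maximal eigenvalue of $F_0$, and solved the SW
equation for linear fields. He also conjectured that a horizon exists for
non-constant curvature, and that the maximal eigenvalue of $F_0(x)$ controls
a region where the map is regular.

Several descriptions of the map for non-constant fields are known. When
commutators are replaced by Poisson brackets, it is a Moser flow
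\cite{Co,JSW}. This flow requires $1+F_0(x)\theta$ to stay invertible at every
point, and its quantization in \cite{JSW} is a formal series. The full map has
been computed order by order in $\theta$ \cite{UY} and in the field \cite{Ma}.
The inverse $U(1)$ map has a closed expression through open Wilson lines
\cite{Liu,OO,MS}, but this expression does not say which ordinary fields are
obtained. An operator form of (\ref{SW}) was given in \cite{KS,Po}, and a
singularity of topological origin was found in \cite{Po}. We know of no work
that locates the horizon for general non-constant curvature with the full
product (\ref{Mo}).

Here we do this for periodic curvature and $\theta$ of rank two. This includes
every $\theta\neq0$ for $d=2,3$, and every purely spatial $\theta\neq0$ in
$3+1$ dimensions. After an orthogonal change of coordinates, the only non-zero
entries of $\eps$ are $\eps^{12}=-\eps^{21}=1$. The lattice of periods is
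arbitrary. Write $f=(F_0)_{12}$ and, from now on, $F=F_{12}$. For a vector
$v\neq0$ in the $(x^1,x^2)$-plane consider the line averages
\begin{equation}\label{av}
 \langle f\rangle_v(x)=\lim_{L\to\infty}\frac1L\int_0^Lf(x+rv)\,dr\,,\qquad
 m_+=\sup_{v,x}\,\langle f\rangle_v\,,\quad m_-=\inf_{v,x}\,\langle f\rangle_v\,,
\end{equation}
and the interval
\begin{equation}\label{J}
 J=\{\,t:\ t\,m_+<1\,,\ \ t\,m_-<1\,\}\,.
\end{equation}
Our main result is the following.

\medskip\noindent{\bf Theorem.} {\em Let $a_i$ be a smooth periodic $U(1)$
gauge field.

\smallskip\noindent
{\rm (A)} Equation (\ref{SW}) has a smooth periodic solution $(A,\lambda)$ on
the whole of $J$. The field $A(t)$ is unique up to a gauge transformation.

\smallskip\noindent
{\rm (B)} Every smooth periodic solution on an interval containing $0$
satisfies, in the gauge-invariant operator norm,
\begin{equation}\label{blow}
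 (1-t\,m_\pm)\,\|F(t)\|\ \geq\ |m_\pm|\,.
\end{equation}
Hence $\|F(t)\|$ diverges at each finite end of $J$, and no solution extends
beyond $J$.

\smallskip\noindent
Both statements hold for an arbitrary smooth periodic curvature $F_0$, with
possibly non-zero mean, for solutions of the `linear plus periodic' form
(\ref{bg}).}

\medskip
For constant $f$ we recover the horizon of \cite{By} on the given ray, since
$\det(1+F_0\theta)=(1-tf)^2$. In Section~2 we prove (B) and uniqueness, and
derive the two conjectures of \cite{By} for our class of fields. In Section~3
we construct the solution.

\section{SW map for periodic curvature}
\subsection{Covariant form of the equation}

In this section the gauge group is $U(N)$. Indices $\alpha,\beta$ take the
values $1,2$, and $\mu$ takes the values $3,\dots,d$. We write
$k\times p=k_1p_2-k_2p_1$, and similarly $k\times D$ and $D\times V$.

A periodic function is a smooth matrix function
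$u=\sum_{k\in\Lambda}u_ke^{ik\cdot x}$, where $\Lambda$ is a fixed lattice.
The functional $\tau(u)=N^{-1}{\rm tr}\,u_0$ is a positive trace which vanishes
on covariant derivatives. We denote by $\|u\|$ the norm of left multiplication
by $u$ with respect to the scalar product $\tau(\phi^\dagger\psi)$. It is
invariant under translations and under multiplication by unitaries, and
\begin{equation}\label{norm}
 \max\nolimits_k|u_k|\leq\|u\|\leq\sum\nolimits_k|u_k|\,.
\end{equation}
We will also multiply periodic functions by polynomials and by arbitrary plane
waves, and we put $\|ue^{iq\cdot x}\|=\|u\|$. In particular, we will use the
covariant coordinates $X^i=x^i+t\eps^{ij}A_j$. They satisfy
\begin{equation}\label{X}
 [X^\alpha,\phi]=it\eps^{\alpha\beta}D_\beta\phi\,,\qquad
 D_\alpha X^i=\delta_\alpha^i\,\Omega\,,\qquad \Omega=1+tF\,.
\end{equation}

Let $(A,\lambda)$ be any smooth family, not necessarily a solution. Define the
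error in (\ref{SW}) and the SW derivative of an adjoint field by
\begin{align}
 E_i&=\pd_tA_i+\tfrac14\eps^{\alpha\beta}
   \{A_\alpha,\pd_\beta A_i+F_{\beta i}\}-D_i\lambda\,,\label{E}\\
 \nabla\phi&=\pd_t\phi+\tfrac14\eps^{\alpha\beta}
   \{A_\alpha,(\pd_\beta+D_\beta)\phi\}-i[\lambda,\phi]\,.\label{nab}
\end{align}
The operator $\nabla$ commutes with Hermitian conjugation and obeys
\begin{align}
 &\nabla(\phi\psi)=(\nabla\phi)\psi+\phi\nabla\psi
   +\tfrac i2\eps^{\alpha\beta}D_\alpha\phi\,D_\beta\psi\,,\label{I1}\\
 &[\nabla,D_i]\phi=\tfrac12\eps^{\alpha\beta}\{F_{\alpha i},D_\beta\phi\}
   -i[E_i,\phi]\,,\label{I2}\\
 &\nabla X^\alpha=t\eps^{\alpha\beta}E_\beta\,,\qquad
   \nabla F=F^2+D\times E\,,\label{I3}\\
 &\pd_t\,\tau(\phi)=\tau(\nabla\phi)-\tau(F\phi)\,.\label{I4}
\end{align}
For $i=1,2$ the first term on the right of (\ref{I2}) is
$\frac12\{F,D_i\phi\}$.

To verify these identities, put $u^\pm\phi=u\phi\pm\phi u$. Then
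\begin{equation}\label{pm}
 iA_\alpha^-=\pd_\alpha-D_\alpha\,,\qquad u^+w^-+w^+u^-=\{u,w\}^-\,.
\end{equation}
By (\ref{Mo}), $\pd_t$ violates the Leibniz rule by the term
$\frac i2\eps^{\alpha\beta}\pd_\alpha\phi\,\pd_\beta\psi$. The middle term of
(\ref{nab}) violates it by
\[
 \tfrac14\eps^{\alpha\beta}\bigl([A_\alpha,\phi]\,(\pd+D)_\beta\psi
  -(\pd+D)_\beta\phi\,[A_\alpha,\psi]\bigr)
 =\tfrac i2\eps^{\alpha\beta}
  (D_\alpha\phi\,D_\beta\psi-\pd_\alpha\phi\,\pd_\beta\psi)\,.
\]
The sum gives (\ref{I1}). Next, let $U_\beta=\pd_\beta A_i+F_{\beta i}$.
Commuting each term of (\ref{nab}) with $D_i$, we get
\begin{align*}
 [\nabla,D_i]={}&-i(\pd_tA_i)^-
  +\tfrac12\eps^{\alpha\beta}(\pd_\alpha A_i)^+\pd_\beta+i(D_i\lambda)^-\\
 &-\tfrac14\eps^{\alpha\beta}\bigl((D_iA_\alpha)^+(\pd_\beta+D_\beta)
  +iA_\alpha^+U_\beta^-\bigr)\\
 ={}&-iE_i^-+\tfrac14\eps^{\alpha\beta}\bigl(2(\pd_\alpha A_i)^+\pd_\beta
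  -(D_iA_\alpha)^+(\pd_\beta+D_\beta)-U_\alpha^+(\pd_\beta-D_\beta)\bigr)\,,
\end{align*}
where we used (\ref{pm}). Since $D_iA_\alpha=\pd_\alpha A_i-F_{\alpha i}$, this
is (\ref{I2}). The first formula in (\ref{I3}) follows by substitution from
(\ref{X}). The second is (\ref{I2}) with $i=1$ and $\phi=X^1$, divided by $t$.
Identities obtained by such a division extend to $t=0$ by continuity. Finally,
integration by parts turns the trace of the middle term of (\ref{nab}) into
$\tau(F\phi)$, which gives (\ref{I4}).

We also need the linear equations
\begin{equation}\label{lin}
 \nabla\phi=h\,,\qquad\quad
 \nabla'\phi\equiv\nabla\phi-\tfrac12\{F,\phi\}=h\,.
\end{equation}
For smooth periodic data each of them has a unique smooth periodic solution on
the whole interval where $A$, $\lambda$ and $h$ are defined (see Appendix). We
call $\phi$ {\em parallel} if $\nabla\phi=0$.

\subsection{Event horizon from line averages}

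Now let $(A,\lambda)$ be a periodic solution, so that $E_i=0$. For a parallel
periodic $\phi$, equations (\ref{I1}), (\ref{I3}) and (\ref{I4}) give
$\pd_t\tau(\phi)=-\tau(F\phi)$ and
\[
 \pd_t\,\tau(F\phi)=\tfrac i2\eps^{\alpha\beta}\tau(D_\alpha F\,D_\beta\phi)
 =-\tfrac12\,\tau(F[F,\phi])=0\,.
\]
Therefore, with $\phi_0=\phi|_{t=0}$,
\begin{equation}\label{cons}
 \tau(F\phi)=\tau(f\phi_0)\,,\qquad
 \tau(\phi)=\tau(\phi_0)-t\,\tau(f\phi_0)\,.
\end{equation}

Because of the last term in (\ref{I1}), parallel transport need not preserve
positivity. It does so, however, for squares of fields that are covariantly
constant in one direction. Take a periodic $\psi_0\neq0$ with
$v^\alpha D_\alpha\psi_0=0$ at $t=0$, and let $\psi$ be its parallel extension.
By (\ref{I2}) we have $\nabla'(v^\alpha D_\alpha\psi)=0$, so
$v^\alpha D_\alpha\psi=0$ for all $t$. Since the plane is two-dimensional, this
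implies $\eps^{\alpha\beta}D_\alpha\psi\,D_\beta\psi^\dagger=0$. Hence
$\psi\psi^\dagger$ is parallel. Its trace is strictly positive, as $\psi$ cannot
vanish by uniqueness in (\ref{lin}). Applying (\ref{cons}), we conclude that
\begin{equation}\label{law}
 tm<1\qquad\hbox{and}\qquad
 \frac{\tau(\psi^\dagger F\psi)}{\tau(\psi^\dagger\psi)}=\frac{m}{1-tm}\,,
 \qquad\hbox{where}\quad
 m=\frac{\tau(\psi_0^\dagger f\psi_0)}{\tau(\psi_0^\dagger\psi_0)}\,.
\end{equation}
Thus these expectation values of $F$ evolve exactly as a constant curvature
does. In particular, $(1-tm)\|F\|\geq|m|$.

For $N=1$, the function $\psi_0$ is simply constant along $v$, and $m$ is the
mean, with weight $|\psi_0|^2$, of the smooth function
\begin{equation}\label{avF}
 \langle f\rangle_v=\sum\nolimits_{k\cdot v=0}f_k\,e^{ik\cdot x}\,.
\end{equation}
Take for $\psi_0$ a narrow bump function of $\langle f\rangle_v$. Then $m$ is as
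close as we like to any given value of $\langle f\rangle_v$. Passing to the
limit proves (\ref{blow}), and with it statement (B).

For $N>1$, (\ref{law}) gives an outer bound on the horizon. Suppose, for
example, that $v$ is a period, and that the holonomy of $a$ around one closed
line in the direction $v$ has a simple eigenvalue. The corresponding
eigenprojector $\Pi(x)$ is smooth near this line and covariantly constant along
$v$. Multiply it by a scalar cutoff which is constant along $v$, and shrink the
support. We find that $(1-tm)\|F\|\geq|m|$ holds with $m$ equal to the average
of ${\rm tr}\,(\Pi f)$ over the line.

The same tools prove uniqueness for all $N$. Let two solutions $A$ and
$\tilde A$ be related at $t=0$ by a periodic unitary $u_0$. Regard $u_0$ as an
off-diagonal block of an adjoint field for the $U(2N)$ solution
${\rm diag}(\tilde A,A)$, and let $u$ be its parallel extension. At $t=0$ we
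have $D_iu=\pd_iu-i\tilde A_iu+iuA_i=0$. By (\ref{I2}) this persists, first for
$i=1,2$ and then for all $i$. By (\ref{I1}), $u^\dagger u$ and $uu^\dagger$ are
parallel, so they equal $1$. Hence $u(t)$ is a gauge transformation from $A(t)$
to $\tilde A(t)$. In particular, any solution is gauge equivalent to the one
with $\lambda=0$ as long as the latter exists. For flat fields, the related
invariance of monodromies was shown in \cite{AB}.

\subsection{Good values of $\theta$}

We return to $U(1)$ and describe some consequences of the Theorem, whose proof
will be completed in Section~3. Call $\theta$ good if the SW map is regular on
the segment from $0$ to $\theta$. Unless $f$ vanishes identically, one of
$m_\pm$ is non-zero by (\ref{avF}). So a horizon is present for at least one
sign of $t$, however rapidly the field varies. This is the first conjecture of
\cite{By}.

Let $f_{\max}$ be the largest modulus of an eigenvalue of $F_0(x)$, maximized
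over $x$. Then $|m_\pm|\leq f_{\max}$ in every orthonormal frame. Therefore a
$\theta$ of rank two is good whenever
\begin{equation}\label{rad}
 \sqrt{-{\rm tr}\,\theta^2}\ <\ \sqrt2\,/f_{\max}\,.
\end{equation}
This is the second conjecture, with convergence understood as regularity of the
solution along the path. The radius is the one found in \cite{By} for constant
curvature, so it cannot be increased.

For a $D$-brane, in coordinates where $g/2\pi\alpha'=1$, one has
$\theta=-B(1-B^2)^{-1}$. If $B$ has rank two, then so does $\theta$, and
$|t|\leq\frac12$. Thus all such $B$ are good if $f_{\max}<2$. For $d=2$ the
necessary and sufficient condition is $|m_\pm|<2$.

Estimate (\ref{rad}) can be far from the true horizon. Take $d=2$ and pairwise
non-parallel vectors $k^{(j)}\in\Lambda$. Each line average retains at most one
term of
\begin{equation}\label{ex}
 f=\sum\nolimits_{j=1}^n\cos(k^{(j)}\!\cdot x)\,,
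\end{equation}
so $J=(-1,1)$ for every $n$. Yet $\det(1+F_0(x)\theta)$ acquires a zero at
$t=1/n$, where the Moser flow of the Poisson approximation breaks down. The
exact map passes through this value, even when the wavelengths are arbitrarily
long.

For $d=3$ and constant curvature the horizon is a plane \cite{By}. To see what
replaces it, write $\theta^{ij}=\varepsilon^{ijk}w_k$ in fixed Cartesian
coordinates, and take $a=(0,0,\sin x^2-\sin x^1)$. Then
$tf=w_1\cos x^2+w_2\cos x^1$, and we have to average over lines orthogonal to
$w$. Both terms survive only for lines along the third axis. Hence $\theta$ is
good exactly when
\begin{equation}
 \max(|w_1|,|w_2|)<1\quad(w_3\neq0)\,,\qquad\quad
 |w_1|+|w_2|<1\quad(w_3=0)\,.
\end{equation}
The boundary of this region consists of the walls of a square prism and four
triangular fins inside it.

\section{SW map for periodic gauge fields}

We now prove existence for $N=1$. As in the Moser argument of \cite{Co,JSW}, we
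switch the field on gradually, replacing $a$ by $sa$ with $0\leq s\leq1$. The
evolution in $s$ can be written without derivatives of $A$, and this will allow
us to solve it globally. We fix a compact interval $I\subset J$ with $0$ in its
interior, take $t\in I$, and put $z=st\in I$. Until the end of Section~3.3 only
the components $A_1,A_2$ are needed.

\subsection{Open Wilson lines}

Let $A_\alpha$ be any periodic Hermitian field. For $q\in{\bf R}^d$, the open
Wilson line $e^{iq\cdot X}$ is a periodic unitary times $e^{iq\cdot x}$ (see
Appendix). For $k\in\Lambda$ we use the operation of inserting a field into
such a line, as in \cite{Liu,OO}:
\begin{equation}
 e_k=e^{ik\cdot X}\,,\qquad
 M_k\phi=\int_0^1e^{irk\cdot X}\,\phi\;e^{i(1-r)k\cdot X}\,dr\,.
\end{equation}
For a derivation $\delta$, Duhamel's formula reads
$\delta e_k=iM_k\,\delta(k\cdot X)$. Together with (\ref{X}) it shows that
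$k\times D$ commutes with $M_k$, and that
\begin{equation}\label{W1}
 D_\alpha e_k=ik_\alpha M_k\Omega\,,\qquad
 [e_k,\phi]=-t\,(k\times D)M_k\phi\,.
\end{equation}
Taking $\phi=e_p$, we obtain the identity on which the construction rests:
\begin{equation}\label{key}
 t\,M_kM_p\,\Omega=\frac{i\,[e_k,e_p]}{k\times p}\qquad(k\times p\neq0)\,.
\end{equation}
Its right hand side is bounded independently of $A$. If $k\times p=0$, then
$k\cdot X$ and $p\cdot X$ commute, and so do $M_k$ and $M_p$. Thus for all
$k,p$
\begin{equation}\label{sym}
 M_kM_p\,\Omega=M_pM_k\,\Omega\,.
\end{equation}

Suppose now that $A$ and $\lambda$ depend on $t$ and $s$, and put $V=\pd_sA$.
Then
\begin{equation}\label{de}
 \pd_se_k=itM_k(k\times V)\,,\qquad \nabla e_k=itM_k(k\times E)\,.
\end{equation}
The second formula needs an argument, since $\nabla$ is not a derivation. Put
$H=k\cdot X$ and $U=e^{irH}$. Both $D_\alpha H$ and $D_\alpha U$ are
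proportional to $k_\alpha$, so the last term of (\ref{I1}) vanishes for the
product $HU$. Hence $\pd_r\nabla U=iH\nabla U+i(\nabla H)U$, and Duhamel's
formula applies with $\nabla H=t\,k\times E$.

From (\ref{W1}) and (\ref{de}) we get
\begin{align*}
 ik_\alpha\,\pd_s(M_k\Omega)&=D_\alpha\pd_se_k-i[V_\alpha,e_k]\\
 &=itD_\alpha(k\times M_kV)-it(k\times D)M_kV_\alpha
 =itk_\alpha\,D\times M_kV\,.
\end{align*}
By (\ref{I2}), $\nabla'D_\alpha e_k=D_\alpha\nabla e_k-i[E_\alpha,e_k]$, so the
same computation applies to $\nabla'$. Therefore
\begin{equation}\label{var}
 \pd_s(M_k\Omega)=t\,D\times M_kV\,,\qquad
 \nabla'(M_k\Omega)=t\,D\times M_kE\,.
\end{equation}
If $k_1=k_2=0$, then $M_k$ is multiplication by a central function, and
(\ref{var}) follows directly from $\pd_sF=D\times V$ and (\ref{I3}).

The Fourier coefficients $a_{\alpha,k}$ and $f_k=i\,k\times a_k$ of the ordinary
field define
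\begin{equation}
 a_\alpha(X)=\sum_ka_{\alpha,k}\,e_k\,,\qquad
 S_\alpha=\sum_ka_{\alpha,k}M_k\,,\qquad T=\sum_kf_kM_k\,.
\end{equation}
By (\ref{W1}), $D\times a(X)=T\Omega$. The constant curvature relation
$F=sf\,(1+tF)$ will be replaced by the constraint
\begin{equation}\label{Z}
 Z\equiv F-s\,T\Omega=0\,.
\end{equation}
For an arbitrary $A$, the definition of $Z$ and (\ref{sym}) give
\begin{equation}\label{TZ}
 (1-zT)\Omega=1+tZ\,,\qquad (1-zT)S_\alpha\Omega=a_\alpha(X)+tS_\alpha Z\,,
\end{equation}
while (\ref{var}) gives
\begin{equation}\label{dZ}
 \pd_sZ=D\times\bigl((1-zT)V-a(X)\bigr)\,,\qquad
 \nabla'Z=D\times(1-zT)E\,.
\end{equation}
So the flow $\pd_sA_\alpha=S_\alpha\Omega$ is tangent to the constraint. Its
right hand side contains the curvature, which we now eliminate.

\subsection{Elimination of the curvature}

For $k\in\Lambda$ and $q\in{\bf R}^d$, the map
$\pi(k,q)\phi=e^{iq\cdot X}\phi\,e^{i(k-q)\cdot X}$ is an isometry on periodic
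functions. A {\em word} is a finite, possibly empty, composition of such maps.
Its length is $L=1+\sum(1+|k|+|q|)$, the sum being over the factors. We call an
operator {\em admissible} if it is an integral of words against a complex
measure on their parameters with two properties. The measure does not depend on
$A$, and it is a smooth function of $(t,s)\in I\times[0,1]$ in the total
variation norm with weight $L^n$, for every $n$. The norm with $n=0$ will be
called the mass.

Admissible operators form an algebra, which contains $M_k$, $S_\alpha$ and $T$.
If an admissible $Q$ has mass at most $\frac12$, then $(1-Q)^{-1}$ is
admissible. Indeed, $(L_1+\dots+L_j)^n\leq j^n\sum_iL_i^n$, so every weighted
norm of $Q^j$, or of a given derivative of $Q^j$, is at most $2^{-j}$ times a
polynomial in $j$.

Since $\|D_\alpha e^{iq\cdot X}\|\leq|q|\,\|\Omega\|$, both $Q$ and
$[D_\alpha,Q]$ are bounded for admissible $Q$. For $t\neq0$ we call an
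admissible $Q$ {\em smoothing} if the operators $D_\alpha Q$, or equivalently
$QD_\alpha$, are bounded as well. All bounds here refer to the norm
$\|\cdot\|$, may depend on $t$ and on an upper bound for $\|\Omega\|$, and are
uniform in $s$. Smoothing operators form a two-sided ideal. This ideal contains
$M_kM_p$ whenever $k\times p\neq0$. To see this, write
\[
 (k\times p)\,D_\alpha=p_\alpha\,(k\times D)-k_\alpha\,(p\times D)
\]
and note that $(k\times D)M_k$ and $(p\times D)M_p$ are bounded by (\ref{W1}),
as is $[p\times D,M_k]$.

We are going to invert $1-zT$ modulo smoothing operators. For a line $\ell$
through the origin of ${\bf R}^2$, consider the subgroup
$\Lambda_\ell=\{k\in\Lambda:(k_1,k_2)\in\ell\}$ and put
$T_\ell=\sum_{k\in\Lambda_\ell}f_kM_k$. Since $f_k=0$ when $k_1=k_2=0$, we have
$T=\sum_\ell T_\ell$, with countably many non-zero terms. We claim that
\begin{equation}\label{R}
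 R_\ell=(1-zT_\ell)^{-1}
\end{equation}
exists and is admissible, with bounds uniform in $\ell$. This is the only step
which uses the condition $I\subset J$.

Let $\nu$ be a unit vector along $\ell$. The maps $\pi(k,r\nu)$ form a
representation of the abelian group $\Lambda_\ell\times{\bf R}$, and
$M_k=\int_0^1\pi\bigl(k,r(k\cdot\nu)\nu\bigr)dr$ for $k\in\Lambda_\ell$. So
$T_\ell$ represents a function $\kappa_\ell$ on this group, namely $f_k$ times
the uniform probability density between $0$ and $k\cdot\nu$. Its $L^1$ norm with
weight $(1+|k|+|r|)^n$ is at most $\sum_{k\in\Lambda_\ell}|f_k|(1+2|k|)^n$.
Every unitary character of the group has the form $e^{ik\cdot y+ir\xi}$, and on
it the Fourier transform of $\kappa_\ell$ equals
\begin{equation}\label{symb}
 \sum_{k\in\Lambda_\ell}f_k\int_0^1e^{ik\cdot(y+r\xi\nu)}\,dr
 =\int_0^1\langle f\rangle_v(y+r\xi\nu)\,dr\ \in\ [m_-,m_+]\,,
\end{equation}
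where $v$ is orthogonal to $\nu$. Thus $1-z\hat\kappa_\ell$ has no zeros for
$z\in I$.

We now use Wiener's lemma in the following form (see, e.g., \cite{Ka}). If
$\kappa$ belongs to the convolution algebra $L^1({\bf Z}^j\times{\bf R})$ with a
polynomial weight, and $1-\hat\kappa$ has no zeros, then $1-\kappa$ is
invertible in that algebra with a unit adjoined. It follows that
$(1-z\kappa_\ell)^{-1}$ exists for every $n$, and it is smooth in $z\in I$. For
given $n$, all but finitely many $z\kappa_\ell$ have norm at most $\frac12$. The
bounds are therefore uniform in $\ell$, and the claim is proved.

Next we combine the resolvents of the separate directions, in the manner of
Faddeev's treatment of the three-body problem \cite{Fa}. The admissible operator
$G=1+z\sum_\ell R_\ell T_\ell$ satisfies
\begin{equation}\label{G}
 G\,(1-zT)=1-z^2\sum_{k\times p\neq0}f_kf_p\,R_{\ell(k)}M_kM_p\,,
\end{equation}
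where $\ell(k)$ is the line containing $(k_1,k_2)$. Write the right hand side as
$1-K_0-K_1$, where $K_0$ collects a finite set $\Sigma$ of pairs $(k,p)$. We
choose $\Sigma=-\Sigma$ so large that $K_1$ has mass at most $\frac12$ for all
$z\in I$. This cutoff avoids small denominators in (\ref{key}). Put
\begin{equation}
 P=(1-K_1)^{-1}G\,,\qquad K=(1-K_1)^{-1}K_0\,.
\end{equation}
Then
\begin{equation}\label{par}
 P\,(1-zT)=1-K\,,\qquad (1-zT)\,P=1-K'\,,
\end{equation}
with $K$ and $K'$ smoothing. For $K$ this is clear. As for $K'$, the product
$(1-zT)G$ is given by (\ref{G}) with the three operators in the sum in reverse
order. The same splitting then yields a right inverse of $1-zT$ modulo the
ideal, and left and right inverses agree modulo the ideal.

Finally, define
\begin{align}
 \Omega'&=P1+K\Omega=P1+sz\,(1-K_1)^{-1}\sum_{(k,p)\in\Sigma}
   f_kf_p\,R_{\ell(k)}\frac{i\,[e_k,e_p]}{k\times p}\,,\label{Om}\\
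 {\cal V}_\alpha(s,A)&=P\,a_\alpha(X)+KS_\alpha\Omega'\,.\label{V}
\end{align}
The second expression in (\ref{Om}) follows from (\ref{key}). It shows that
${\cal V}_\alpha$ is an admissible operator applied to the constant $1$, so no
derivative of $A$ is left in it. Also, ${\cal V}_\alpha$ is Hermitian, because
$(M_k\phi)^\dagger=M_{-k}\phi^\dagger$ and $a$ is real. Applying $P$ to the two
equations (\ref{TZ}), we find
\begin{equation}\label{off}
 \Omega'=\Omega-tPZ\,,\qquad
 {\cal V}_\alpha=S_\alpha\Omega-t\,(PS_\alpha+KS_\alpha P)Z\,.
\end{equation}

\subsection{Construction of the solution}

Consider the ordinary differential equations
\begin{equation}\label{ode}
 \pd_sA_\alpha={\cal V}_\alpha(s,A)\,,\qquad
 \pd_s\lambda=-\tfrac14\eps^{\alpha\beta}\{A_\alpha,\pd_sA_\beta\}\,,\qquad
 A_\alpha|_{s=0}=\lambda|_{s=0}=0\,.
\end{equation}
The field ${\cal V}_\alpha$ is an integral of unitaries against a fixed finite
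measure, so it is bounded independently of $A$. We show in the Appendix that the
Picard iterations for (\ref{ode}) converge on $0\leq s\leq1$, with all
derivatives in $t$ and $x$. At $t=0$ we have ${\cal V}_\alpha=a_\alpha$, and so
$A_\alpha=sa_\alpha$. We will prove that $Z=0$ and then that $E_\alpha=0$. By
continuity it suffices to do so at a fixed $t\neq0$.

Substitute (\ref{off}) in the first equation (\ref{dZ}), and use (\ref{TZ}) and
(\ref{par}). The result is
\begin{equation}
 \pd_sZ=t\,\eps^{\alpha\beta}D_\alpha
 \bigl(K'S_\beta-(1-zT)KS_\beta P\bigr)Z\,.
\end{equation}
The operator in brackets is smoothing, so $\|\pd_sZ\|\leq C\|Z\|$. As $Z=0$ at
$s=0$, Gronwall's inequality gives $Z=0$ for all $s$. By (\ref{off}) we then
have $V_\alpha=\pd_sA_\alpha=S_\alpha\Omega$.

To find $\pd_sE_\alpha$, regard $s$ as one more commuting coordinate, with
$A_s=0$. Then $F_{\alpha s}=-V_\alpha$, and the equation for $\lambda$ in
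(\ref{ode}) says that $E_s=0$. Identity (\ref{I2}) with $i=s$, applied to the
coordinates $X^\beta$, reads
$V_\alpha+t\nabla V_\alpha-t\pd_sE_\alpha=\frac12\{V_\alpha,\Omega\}$. Hence, by
(\ref{var}),
\begin{equation}\label{dE}
 \pd_sE_\alpha=\nabla'V_\alpha=t\,D\times(S_\alpha E)\,.
\end{equation}
Commuting $D$ past $S_\alpha$, we get
$\|\pd_sE\|\leq C(\|E\|+\|D\times E\|)$. The last term is controlled by the
constraint. Indeed, since $Z=0$ for all $t$, the second equation (\ref{dZ})
gives
\[
 (1-zT)(D\times E)=z\,\eps^{\alpha\beta}[D_\alpha,T]E_\beta\,.
\]
Applying $P$, we obtain
\[
 D\times E=\eps^{\alpha\beta}\bigl(KD_\alpha+zP[D_\alpha,T]\bigr)E_\beta\,,
\]
where the operator in brackets is bounded. Thus $\|\pd_sE\|\leq C\|E\|$. As
$E_\alpha=0$ at $s=0$, it vanishes for all $s$.

At $s=1$ we have therefore solved (\ref{SW}) for $i=1,2$. For the remaining
components, (\ref{SW}) is the linear equation
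\begin{equation}\label{tr}
 \nabla A_\mu=\pd_\mu\lambda
 +\tfrac14\eps^{\alpha\beta}\{A_\alpha,\pd_\mu A_\beta\}
\end{equation}
of the type (\ref{lin}). It has a unique solution on $I$ with
$A_\mu|_{t=0}=a_\mu$, and this solution is Hermitian.

It remains to let $I$ exhaust $J$. The solution constructed for a larger
interval also satisfies $Z=0$ and $\pd_sA_\alpha=S_\alpha\Omega$. By
(\ref{off}) its restriction to $I$ solves (\ref{ode}), so the two solutions
coincide on $I$. This proves statement (A) for periodic $a$.

The solution inverts the formula of \cite{Liu,OO,MS} for $f$. Indeed, $e_k$ is
parallel by (\ref{de}), and so (\ref{cons}) gives
\begin{equation}\label{inv}
 \tau(e^{ik\cdot X})=\delta_{k,0}-t\,f_{-k}\,.
\end{equation}
Conversely, let any periodic field satisfy (\ref{inv}) at some $t$. For a
trigonometric polynomial $\chi$ which is constant along $v$, the mean of
$(1-tf)|\chi|^2$ equals $\tau(\chi(X)^\dagger\chi(X))\geq0$. Hence
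$t\langle f\rangle_v\leq1$. So strictly beyond the horizon (\ref{inv}) has no
periodic solution at all.

\subsection{Adding a linear field}

Let $F_0$ now have an arbitrary mean, and let $\bar f$ be the mean of $f$. In a
suitable gauge, $a$ is a periodic field plus the linear field with components
$-\frac12\bar f\eps_{\alpha\beta}x^\beta$ and $c_{\mu j}x^j$, where
$\eps_{12}=1$. For $t\bar f<1$ put
\[
 \rho=(1-t\bar f)^{-1/2}\,,\qquad t'=\rho^2t\,,\qquad
 y=(\rho x^1,\rho x^2,x^3,\dots,x^d)\,.
\]
The Moyal product in $x$ with parameter $t$ is the Moyal product in $y$ with
parameter $t'$. The solutions meant in the Theorem are those of the form
\begin{equation}\label{bg}
\begin{gathered}
 A_\alpha=-\frac{\rho-1}{t}\,\eps_{\alpha\beta}x^\beta+\rho^2\hat A_\alpha\,,
 \qquad A_\mu=c_{\mu j}X^j+\hat A_\mu\,,\\
 \lambda=\rho^4\hat\lambda+\frac{\rho^2-\rho}{4t}\{y^\alpha,\hat A_\alpha\}\,,
\end{gathered}
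\end{equation}
where $\hat A_i(t',y)$ and $\hat\lambda(t',y)$ are periodic in $y$. For $d=2$
and $\hat A=\hat\lambda=0$ this is the linear solution of \cite{By} in the
symmetric gauge.

We claim that $(A,\lambda)$ solves (\ref{SW}) if and only if
$(\hat A,\hat\lambda)$ solves it in the variables $(t',y)$. To prove this, we
pass to the operator form of \cite{KS,Po}. Put $\xi^\alpha=X^\alpha-x^\alpha$.
The middle term of (\ref{nab}) is
$-\frac1{4t}(\xi^\alpha)^+(\pd_\alpha+D_\alpha)$, while (\ref{pm}) gives
$i\{x^\alpha,A_\alpha\}^-=(x^\alpha)^+(\pd_\alpha-D_\alpha)
+(\xi^\alpha)^+\pd_\alpha$. Therefore
\begin{equation}\label{op}
 \nabla=\Bigl(\pd_t+\frac1{4t}(x^\alpha)^+\pd_\alpha\Bigr)
 -\frac1{4t}(X^\alpha)^+D_\alpha-i\eta^-\,,\qquad
 \eta=\lambda+\frac1{4t}\{x^\alpha,A_\alpha\}\,.
\end{equation}
The first bracket is the $t$-derivative at fixed
$x^\alpha/\sqrt{|t|}=y^\alpha/\sqrt{|t'|}$, and $dt'/dt=\rho^4$. From (\ref{bg})
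we have $X=\hat X$ and $\eta=\rho^4\hat\eta$, and then
$D_\alpha=\rho^2\hat D_\alpha$ by (\ref{X}). Hence $\nabla=\rho^4\hat\nabla$.
For $i=1,2$ the claim follows, because these equations state that
$\nabla X^\alpha=0$. The right hand side of (\ref{tr}) equals
$\pd_\mu\eta-\frac1{4t}\{X^\beta,\pd_\mu A_\beta\}$, so it also scales by
$\rho^4$. Since $c_{\mu j}X^j$ is parallel, the claim follows for $i=\mu$.

The field $\hat A$ has initial curvature $f-\bar f$. With $m=\bar f+\hat m$ we
have
\[
 1-t'\hat m=\rho^2(1-tm)\,,\qquad F=\rho^2\bar f+\rho^4\hat F\,,\qquad
 \rho^2\bar f+\frac{\rho^4\,\hat m}{1-t'\hat m}=\frac{m}{1-tm}\,.
\]
Also $t\bar f<1$ on $J$, because $m_-\leq\bar f\leq m_+$. So the interval
(\ref{J}) and the law (\ref{law}) for $\hat A$ turn into those for $A$. This
completes the proof of the Theorem.

\section{Conclusion}

For periodic $U(1)$ curvature and $\theta$ of rank two, the event horizon of the
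SW map is determined by the averages of the curvature over straight lines. These
averages obey the constant curvature law (\ref{law}), which forces a divergence.
Plane waves in different directions cannot produce an earlier one, because by
(\ref{key}) their interaction reduces to commutators of unitaries. In this
setting both conjectures of \cite{By} follow, the second with the optimal radius
(\ref{rad}).

Our results concern the solution at real $\theta$, and we make no claim about
the convergence of its Taylor series in $\theta$. Two cases remain open. For
$U(N)$ we have the outer bound (\ref{law}), but we have not shown that the
solution reaches it. For $\theta$ of higher rank, covariant constancy in one
direction no longer removes the last term of (\ref{I1}), so the arguments given
here do not apply.

\section*{Appendix}

{\em The linear equations.} Each equation (\ref{lin}) has the form
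\[
 \pd_t\phi+\tfrac12\eps^{\alpha\beta}A_\alpha^+\pd_\beta\phi
 =b\,\phi+\phi\,b'+h
\]
with smooth periodic $b,b',h$. The scalar product $\tau(\phi^\dagger\psi)$ does
not depend on $t$. By (\ref{norm}) and the Leibniz rule, left and right
multiplications by a periodic function are bounded on every Sobolev space $H^n$,
locally uniformly in $t$. The operator $A_\alpha^+$ is symmetric, and
$[\pd_i,A_\alpha^+]=(\pd_iA_\alpha)^+$. Integration by parts therefore gives
\[
 \bigl|\pd_t\|\phi\|^2_{H^n}\bigr|\leq
 C_n\bigl(\|\phi\|^2_{H^n}+\|h\|^2_{H^n}\bigr)\,,
\]
which implies uniqueness. The same estimate holds, with the same constants, for
the equation projected onto the modes $|k|\leq R$. The solutions of these finite
linear systems, and their $t$-derivatives, are thus bounded in every $H^n$ on
compact intervals. A subsequence converges as $R\to\infty$ to a smooth solution.

\medskip\noindent
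{\em Equation (\ref{ode}).} Give $\pd_i$ weight one and $\pd_t$ weight two. For
a smooth periodic family $u(t)$, $t\in I$, let $\|u\|_n$ be the supremum over
$t$ of the norms $\|\cdot\|$ of all its derivatives of weight at most $n$. By
(\ref{norm}), these norms define the $C^\infty$ topology in $(t,x)$. The
correction to the Leibniz rule for $\pd_t$ has weight two. Hence a derivative of
weight $n$ of a product of $j$ factors is a sum of $O(j^n)$ terms, in each of
which the weight $n$ is distributed among the factors.

The exponential $e^{irq\cdot X}=w(r)\,e^{irq\cdot x}$ is defined by the linear
equation
\[
 \pd_rw=iwh\,,\qquad w(0)=1\,,\qquad
 h(r)=e^{irq\cdot x}\,(t\,q\times A)\,e^{-irq\cdot x}\,.
\]
The function $h$ is a translate of $t\,q\times A$ by a vector linear in $trq$.
So it is Hermitian, $w$ is unitary, and
$\|h\|_n\leq C(1+|q|)^{n+1}\|A\|_n$ for $0\leq r\leq1$. A derivative $u$ of $w$
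of weight $n\geq1$ satisfies
\[
 \pd_ru=iuh+g\,,\qquad u(0)=0\,,\qquad
 \|g\|_0\leq C\sum\nolimits_{j<n}\|w\|_j\,\|h\|_{n-j}\,.
\]
Since $\pd_r(uw^\dagger)=gw^\dagger$, we get
$\|u\|_0\leq\int_0^1\|g\|_0\,dr$. By induction, $\|w\|_n$ is bounded by a
polynomial in $|q|$ and $\|A\|_{n-1}$, multiplied by $1+\|A\|_n$. For two fields
$A$ and $\tilde A$, the difference $w-\tilde w$ is estimated by integrating
$\pd_r(w\tilde w^\dagger)=iw(h-\tilde h)\tilde w^\dagger$.

Let $W(A)$ be the result of applying a word of length $L$ to $1$. It is a
product of at most $2L$ translates of such unitaries $w$ and one plane wave with
frequency in $\Lambda$. The translations are linear in $t$, and both they and
the frequency are $O(L)$. In a derivative of weight $n$ at most $n$ factors are
differentiated, and the others have norm one. Thus
\begin{align*}
 &\|W(A)\|_0=1\,,\qquad
 \|W(A)\|_n\leq L^{N_n}\,c_n(\|A\|_{n-1})\,(1+\|A\|_n)\quad(n\geq1)\,,\\
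 &\|W(A)-W(\tilde A)\|_n\leq
 L^{N_n}\,c_n(\|A\|_n+\|\tilde A\|_n)\,\|A-\tilde A\|_n\quad(n\geq0)\,,
\end{align*}
with some exponents $N_n$ and non-decreasing functions $c_n$. The last
inequality is obtained by changing one factor at a time. These polynomial bounds
also justify the termwise differentiation of the series in Section~3.

Integrating against the measure that defines ${\cal V}_\alpha$, we obtain the
same three estimates for ${\cal V}_\alpha$, with constants in place of $1$ and
$L^{N_n}$, uniformly in $s$. Now consider the iterations
\[
 A^{(0)}=0\,,\qquad
 A^{(j+1)}(s)=\int_0^s{\cal V}\bigl(s',A^{(j)}(s')\bigr)\,ds'\,.
\]
They are Hermitian and, by the first estimate, uniformly bounded in
$\|\cdot\|_0$. If they are uniformly bounded in $\|\cdot\|_{n-1}$, then the
second estimate gives $1+\|A^{(j)}(s)\|_n\leq e^{C_ns}$ by induction on $j$.
Hence they are uniformly bounded in every norm. The third estimate now gives
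$\|A^{(j+1)}-A^{(j)}\|_n\leq(C_n')^{j+1}/j!$. So the iterations converge in every
norm, uniformly for $0\leq s\leq1$. The limit is smooth in $(t,x)$ and
continuously differentiable in $s$ in every norm. It solves the first equation
(\ref{ode}), and it is unique by the third estimate. The function $\lambda$ is
then found by integration.

\end{document}
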